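\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof}\quad}
\newcommand{\ep}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Time Development of Exponentially Small Transitions\\
Between Arbitrary Levels of an Adiabatic System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For two--level systems, optimally truncated adiabatic expansions show how an exponentially small transition builds up in time. With more levels, most transitions are exponentially smaller than the usual truncation error. We construct optimal states for $N$--level analytic Hamiltonians by truncating each component at its own order. If the scattering matrix obeys a law of Landau--Zener--Dykhne type, we obtain the time development of every transition on its own exponential scale. The switching functions are Gaussian probabilities, which factor into Berry's error functions unless switching times coincide. For any finite sequence of narrow avoided crossings, no hypothesis on the scattering matrix is needed, and every allowed transition is given by a time--ordered product of error function factors.
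\end{abstract}

\section{Introduction}

We study the Schr\"odinger equation
\begin{equation}\label{SE}
i\,\eps\,\psi'\ =\ H(t)\,\psi
\end{equation}
in the adiabatic limit $\eps\to0$. Here $H(t)$ is an $N\times N$ Hermitian matrix whose eigenvalues $E_1(t)<\dots<E_N(t)$ are separated by a fixed gap for all $t\in\R$. We assume analyticity and decay in the following form.

\medskip\noindent{\bf (H)}\quad For some $\alpha,\beta>0$, $H$ and the $E_j$ are holomorphic in $\Sigma=\{|\im z|<\alpha(1+|\re z|)\}$, where $\|H'(z)\|\le C(1+|z|)^{-1-\beta}$ and $|E_j'(z)|\le C(1+|z|)^{-2-\beta}$.

\medskip
Choose normalized eigenvectors $\Phi_j(t)$ with $\bra\Phi_j,\Phi_j'\ket=0$. Put $\Theta_j(t)=\int_0^tE_j$ and $\Theta_{jl}=\Theta_j-\Theta_l$. With $\la=1/\eps$, let $\Psi_l$ be the solution of (\ref{SE}) asymptotic to $e^{-i\la\Theta_l}\Phi_l$ as $t\to-\infty$. The scattering matrix
\[
S_{jl}(\la)\ =\ \lim_{t\to+\infty}e^{i\la\Theta_j(t)}\,\bra\Phi_j(t),\Psi_l(t)\ket
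\]
is defined and unitary for both signs of $\la$.

The off--diagonal entries of $S$ are exponentially small. Their asymptotics are known for two levels \cite{JKP,J93}, and for certain entries of larger systems \cite{J97,JP00}. Berry \cite{B} argued that, in a basis obtained by optimal truncation, the transition develops along the function
$\E(x)=\frac12\{1+\operatorname{erf}(x/\sqrt2)\}$. Hagedorn and Joye \cite{HJ} proved this for
\begin{equation}\label{HJ}
H(t)\ =\ \frac{E}{2\sqrt{t^2+\delta^2}}\begin{pmatrix}\delta&t\\ t&-\delta\end{pmatrix}.
\end{equation}
They showed that their optimal states $\chi_1,\chi_2$ satisfy, for $\mu<1/2$,
\begin{equation}\label{HJthm}
\Psi_1\ =\ \chi_1-\sqrt2\,e^{-E\delta/\eps}\,\E\big(\sqrt{E/(\delta\eps)}\ t\big)\,\chi_2+O(\eps^\mu e^{-E\delta/\eps}).
\end{equation}

A new difficulty appears when $N\ge3$. The amplitude $1\to3$ is typically as small as the product of the amplitudes $1\to2$ and $2\to3$. An estimate like (\ref{HJthm}), with one exponential in the error, cannot detect it. Our aim is to follow each amplitude in time, with an error that is small on the scale of that amplitude.

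The scales are described by a metric $d_{jl}$ on $\{1,\dots,N\}$. We assume the following Dykhne law.

\medskip\noindent{\bf (D)}\quad For $j\ne l$ and all real $\la$, $|S_{jl}(\la)|\le Ce^{-d_{jl}|\la|}$. For some $0<\nu\le1$,
\[
S_{jl}(\la)\ =\ e^{-d_{jl}\la}\Big\{\sum_\omega S_{jl}^\omega\,e^{i\omega\la}+O(\la^{-\nu})\Big\}\qquad(\la\to+\infty),
\]
where the sum runs over a finite, possibly empty, set of real frequencies.

\medskip
In Section 2 we define optimal states $\chi_j(\eps,t)$. Up to a scalar factor, $\chi_j=\Phi_j+\sum_{l\ne j}g_{jl}\Phi_l$, where $g_{jl}$ is a polynomial in $\eps$ of degree at most
\begin{equation}\label{n}
n_{jl}\ =\ \lfloor d_{jl}/\eps\rfloor-1 .
\end{equation}
It is fixed by requiring $\chi_j$ to be orthogonal to the $l$th formal solution of (\ref{SE}) through order $\eps^{n_{jl}}$, for each $l\neq j$. Its coefficients are computed from finitely many derivatives of $H$ at time $t$.

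To describe the switching functions, define reflection coefficients $\rho_{pq}(\la)$, $p\ne q$, for large $|\la|$ by the linear equations
\begin{equation}\label{rho}
S_{pq}=\sum_{o>q}S_{po}\,\rho_{oq}\quad(p>q),\qquad\quad
S_{pq}=\sum_{o<q}S_{po}\,\rho_{oq}\quad(p<q).
\end{equation}
They also satisfy (D), with coefficients that we call $\rho^\omega_{pq}$. For $N=2$, $\rho_{21}=S_{21}/S_{22}$. A {\em chain} from $j$ to $l$ consists of distinct levels $j=p_0,p_1,\dots,p_r=l$ with $\sum_s d_{p_{s-1}p_s}=d_{jl}$, together with frequencies $\omega_1,\dots,\omega_r$. Let $\Omega_s=\omega_1+\dots+\omega_s$, and let $W$ be a standard Brownian motion. We set
\begin{align}
\mathcal P(\eps,t)&=\operatorname{Prob}\Big\{(p_{s-1}-p_s)\big(\Theta_{jp_s}(t)-\Omega_s-\sqrt\eps\,W(d_{jp_s})\big)>0\ \mbox{ for }1\le s\le r\Big\},\label{P}\\
b_{jl}(\eps,t)&=\sum_{\rm chains}e^{i\Omega_r/\eps}\ \mathcal P(\eps,t)\ \prod_{s=1}^r\rho^{\omega_s}_{p_{s-1}p_s}.\label{b}
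\end{align}

\begin{thm}\label{T1}
Assume (H) and (D). Let $0<\mu<\nu$ with $\mu\le1/2$, and put $d_l^*=\min_{j\ne l}d_{jl}$. The following hold uniformly in $t\in\R$ as $\eps\to0$.

1) For all $j\ne l$,
\[
\bra\chi_j,\Psi_l\ket\ =\ e^{-d_{jl}/\eps}\,\big\{b_{jl}(\eps,t)+O(\eps^\mu)\big\}.
\]

2) We have $\bra\chi_j,\chi_l\ket=O(\eps^\mu e^{-d_{jl}/\eps})$ for $j\ne l$, $\|\chi_l\|=1+O(\eps^\mu e^{-d_l^*/\eps})$, and
\[
\Psi_l\ =\ \big\{1+O(\eps^\mu e^{-d^*_l/\eps})\big\}\,\chi_l\ +\ \sum_{j\ne l}e^{-d_{jl}/\eps}\big\{b_{jl}(\eps,t)+O(\eps^\mu)\big\}\,\chi_j .
\]
\end{thm}

Our second theorem makes no assumption about $S$. It concerns narrow avoided crossings.

\medskip\noindent{\bf (AC)}\quad The matrices $H(z,\delta)$, $\delta\ge0$, are holomorphic in a fixed $\Sigma$ and Hermitian for real $z$. They satisfy $\|\partial_zH\|\le C(1+|z|)^{-2-\beta}$, and $H(\cdot,\delta)\to H(\cdot,0)$ uniformly as $\delta\to0$. The spectrum of $H(t,0)$ is simple for $t\in[-\infty,\infty]$, except at times $t_1<\dots<t_M$. At $t_a$, only the levels $q_a$ and $q_a+1$ meet, and they cross with different slopes. For $\delta>0$, the spectrum is simple for all real $t$.

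\medskip
For small $\delta>0$, the levels $q=q_a$ and $q+1$ have one crossing point $z_a$ near $t_a$ with $\im z_a>0$. Write $\Theta_{q+1,q}(z_a)=\omega_a+i\gamma_a$. Then $\gamma_a>0$, and $\gamma_a\to0$ as $\delta\to0$. With $e_{pq}$ denoting the matrix units, and constants $G_a$ given by the theorem, put
\begin{align*}
&\sigma_a=G_a\,e^{(i\omega_a-\gamma_a)/\eps},\qquad
R_a(x)=I+x\,(\sigma_a\,e_{q+1,q}-\bar\sigma_a\,e_{q,q+1}),\\
&\E_a(t)=\E\big((\Theta_{q+1,q}(t)-\omega_a)/\sqrt{\gamma_a\eps}\,\big).
\end{align*}
Cut $\R$ at the midpoints between consecutive $t_a$, obtaining intervals $I_a\ni t_a$.

\begin{thm}\label{T2}
Assume (AC). There is $c_0>0$ such that the following holds for every sufficiently small $\delta>0$. On $I_a$, build the $\chi_j$ from the metric $d_{jl}=\sum_{p=l}^{j-1}d_{p+1,p}$ $(j>l)$, where $d_{q_a+1,q_a}=\gamma_a$ and all other $d_{p+1,p}$ equal $c_0$. Then there are constants $G_a\ne0$ such that, for all $j,l$, uniformly for $t\in I_a$,
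\begin{align*}
\bra\chi_j,\Psi_l\ket\ =\ &\big[R_a(\E_a(t))\,R_{a-1}(1)\cdots R_1(1)\big]_{jl}\\
&+\ O\Big(\sqrt\eps\ \big[\,|R_a(1)|\cdots|R_1(1)|\,\big]_{jl}+e^{-c_0/\eps}\Big).
\end{align*}
Absolute values of matrices are taken entry by entry.
\end{thm}

\noindent{\bf Remarks}\\
{\bf 1.} For $N=2$, our states are those of \cite{HJ}. Proposition \ref{poles} verifies (D), for every $\nu<1$, for an $N$--level family that contains (\ref{HJ}). Thus Theorem \ref{T1} includes (\ref{HJthm}), with $\mu=1/2$.\\
{\bf 2.} The asymptotic formula in (D) is necessary. It follows, with $\mu$ in place of $\nu$, by letting $t\to\infty$ in part 1). No assumption is made about the location or type of the complex singularities.\\
{\bf 3.} The $s$th event in (\ref{P}) switches at the time $\tau_s$ where $\Theta_{jp_s}=\Omega_s$. Suppose the $\tau_s$ are distinct. Then at each time, all but at most one of the events have probability exponentially close to $0$ or $1$. So $\mathcal P$ is a product of error functions, up to $O(e^{-c/\eps})$.\\
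{\bf 4.} If switching times coincide, a single error function need not describe the transition. Take the spin one representation of (\ref{HJ}), whose scattering matrix is the symmetric square of the original one. With $\sigma=-\sqrt2e^{-E\delta/\eps}$, we get $\rho_{21}\sim\rho_{32}\sim\sqrt2\sigma$ and $\rho_{31}\sim-\sigma^2$. For independent Gaussians $\xi_1,\xi_2$ of mean $Et$ and variance $\eps E\delta$, (\ref{b}) gives the amplitude
\[
\sigma^2\big(2\operatorname{Prob}\{\xi_1>0,\ \xi_1+\xi_2>0\}-\operatorname{Prob}\{\xi_1+\xi_2>0\}\big)=\sigma^2\,\E\big(\sqrt{E/(\delta\eps)}\ t\big)^2 .
\]
{\bf 5.} In Theorem \ref{T2}, $\sum_a\gamma_a<c_0$ for small $\delta$. The last error term is then negligible for every transition allowed by the order of the crossings, however many crossings it uses.\\
{\bf 6.} Where the leading term vanishes, as for transitions forbidden by that order, we obtain only upper bounds. We also do not prove (D) for all generic analytic Hamiltonians with large gaps.

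\medskip
The closest earlier results are \cite{HJ} and two papers of Betz and Teufel. In \cite{BT1}, they allowed any coupling strength in (\ref{HJ}), reached $\mu=1/2$, and found the next correction. In \cite{BT2}, they determined the optimal superadiabatic coupling for generic two--level systems. For more levels, the superadiabatic theory of \cite{N,JP93} separates spectral subspaces up to one exponentially small error. Wilkinson and Morgan \cite{WM} proposed a rule for the sequences of transitions that contribute to $S$, and exact WKB methods were applied to three levels in \cite{AKT}. The times $\tau_s$ with $s\ge2$ play the role of the new Stokes lines of \cite{BNR}.

Our proof borrows several ideas. The solutions analytic in $\la$ are those of Beals and Coifman \cite{BC}. Writing remainders as iterated Cauchy integrals is the basis of hyperasymptotics \cite{BH,OD}. For such integrals, Nemes \cite{Ne} found switching functions that are polynomials in error functions. Howls, King, Nemes and Olde Daalhuis \cite{HKNO} found a Gaussian convolution of an error function, which corresponds to $r=2$ in (\ref{P}). The new ingredient here is the choice of states, by conditions of Hermite--Pad\'e type, which makes these integrals the leading terms of the individual amplitudes.

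Section 2 defines the states, and Section 3 constructs exact solutions. The main estimate is in Section 4. The resulting integrals are evaluated in Section 5, and the theorems are proved in Sections 6 and 7.

\section{The Formal Expansion and the Optimal States}

Let $\Phi$ have columns $\Phi_j$, and let $\Lambda$ and $\Theta$ be diagonal with entries $E_j$ and $\Theta_j$. Writing $\psi=\Phi u$ turns (\ref{SE}) into
\begin{equation}\label{ad}
u'\ =\ (-i\la\Lambda+K)\,u,\qquad K=-\Phi^{-1}\Phi'.
\end{equation}
On $\R$, $K$ is skew--Hermitian with zero diagonal. After decreasing $\alpha$, the eigenvalues stay separated in $\Sigma$, and $K$ is holomorphic and $O((1+|z|)^{-1-\beta})$ there. For real $\la$, let $J_\pm$ be the solutions with $e^{i\la\Theta}J_\pm\to I$ as $t\to\pm\infty$. Then $J_-=J_+S$, and $\Psi_l$ is the $l$th column of $\Phi J_-$.

A matrix $m\,e^{-i\la\Theta}$ solves (\ref{ad}) if and only if
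\begin{equation}\label{meq}
m'\ =\ -i\la\,[\Lambda,m]+Km .
\end{equation}
The formal solution $\hat m=\sum_{s\ge0}m_s(t)\la^{-s}$, $m_0=I$, is given by
\[
i[\Lambda,m_{s+1}]=Km_s-m_s',\qquad
\operatorname{diag}m_{s+1}(t)=\int_{-\infty}^t\operatorname{diag}(Km_{s+1}).
\]
By induction and Cauchy estimates, $m_s$ is bounded, while $m_s'$ and the off--diagonal part of $m_s$ are $O((1+|t|)^{-1-\beta})$.

Fix $j$, and let $e_j$ be the $j$th unit row vector. We seek a row vector $w(\la)=e_j+\sum_{s\ge1}w_s(t)\la^{-s}$ such that
\begin{equation}\label{HP}
(w_s)_j=0\ \ (s\ge1),\qquad (w_s)_l=0\ \ (s>n_{jl}),\qquad (w\hat m)_l=O(\la^{-n_{jl}-1})\quad(l\ne j).
\end{equation}
There is exactly one. With $w_0=e_j$, it is given by $(w_s)_l=-\sum_{s'<s}(w_{s'}m_{s-s'})_l$ for $1\le s\le n_{jl}$. The optimal state is
\begin{equation}\label{chi}
\chi_j\ =\ \mathcal N_j\,e^{-i\Theta_j/\eps}\ \Phi\,w^*,\qquad
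\mathcal N_j(t)=\exp\int_{-\infty}^t(Kw^*)_j,\qquad w=w(1/\eps).
\end{equation}
The factor $\mathcal N_j$ makes the $\Phi_j$ component of (\ref{SE}) hold exactly.

Other constants of integration in $\hat m$ multiply its columns by scalar series, which does not affect (\ref{HP}). Hence $w$ depends only on finitely many derivatives of $\Lambda$ and $K$ at $t$. Since the $m_s$ become diagonal at infinity, $w\to e_j$ as $t\to\pm\infty$.

The formal series $\hat m^*\hat m$ solves (\ref{meq}) with $K=0$, so it equals $I$. For $N=2$ and $j=1$, it follows that the second entry of $w^*$ is the truncation of $\hat m_{21}/\hat m_{11}$. This is the series $g$ of \cite{HJ}, and (\ref{chi}) is the state used there.

\section{Analysis of the Scattering Problem}

From now on $\la$ is a variable, while $k=1/\eps$ fixes the truncation orders. We write $L=\log k$. Constants are uniform in $t$.

We use two algebras of functions of real $\la$. The algebra $\A$ consists of the functions $\int e^{i\xi\la}\,d\varpi(\xi)$, normed by the total variation of the measure $\varpi$. This norm is invariant under affine changes of $\la$ and is dominated by the $H^1$ norm. Let $\A_0$ be the ideal where $\varpi$ has a density. The projections $P_\pm$ onto $\pm\xi>0$ are contractions of $\A_0$ and of $L^2$. The Cauchy integral of $f$ has boundary values $\pm P_\pm f$.

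The algebra $\M$, which is that of \cite{Sj}, consists of the sums $f=\sum_{a\in\mathbb Z}f_a$, where $f_a$ has spectrum in $[a-1,a+1]$. Its norm is $\inf\sum\|f_a\|_\infty$. We write $O_\A(x)$ or $O_\M(x)$ for the restriction, to the set under discussion, of a function of norm $O(x)$.

\begin{lem}\label{alg}
We have $\|fg\|_\M\le C\|f\|_\M\|g\|_\M$ and $\|f\|_\infty\le\|f\|_\M\le C\min(\|f\|_\A,\|f\|_{C^2})$. For $k\ge2$,
\[
\|P_\pm f\|_\M\ \le\ C\,\big(L\,\|f\|_\M+k^{-2}\|f\|_{L^1}\big).
\]
\end{lem}

\pf Use a smooth partition of unity in $\xi$ by integer translates. The pieces of a $C^2$ function are $O((1+a^2)^{-1})$, and a product $f_ag_b$ has a bounded number of pieces. This gives the first assertions.

Split the multiplier of $P_\pm$ smoothly into a part supported in $|\xi|\le1$ and a part that vanishes near $0$. The second part is bounded on $\M$. The first is convolution with a kernel that is $O((1+|x|)^{-1})$, and on its range the $\M$ norm is the supremum norm. Split the convolution at $|x|=k^2$.\ep

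For a matrix $\rho$, let $\rho^>$ and $\rho^<$ be the parts with entries $p>q$ and $p<q$. Put $T_+=I-\rho^>$ and $T_-=I-\rho^<$. Equations (\ref{rho}) say that $ST_+$ is upper triangular and $ST_-$ is lower triangular.

\begin{lem}\label{BC}
For large $|\la|$ with $\pm\im\la\ge0$, there are solutions $m_\pm(\la,t)$ of (\ref{meq}), continuous in $\la$ and holomorphic in the interior, with these properties:

(a) $m_\pm=I+O(1/\la)$, and $\hat m$ is the asymptotic expansion of $m_\pm$.

(b) On the real set $|\la|\ge b$, with $b$ large, $m_\pm=I+O_\A(1/b)$.

(c) For real $\la$, $m_\pm e^{-i\la\Theta}=J_-T_\pm$ and $S=I+O(1/\la)$.
\end{lem}

\pf We treat $m_+$. Let $M_r=\sum_{s\le r}m_s\la^{-s}$ and $m_+=M_ry$. Then
\[
y'=-i\la[\Lambda,y]+K_ry,\qquad K_r=\la^{-r}M_r^{-1}(Km_r-m_r'),\qquad\|K_r\|_{L^1}=O(|\la|^{-r}).
\]
We solve
\begin{equation}\label{int}
y_{pq}(t)=\delta_{pq}+\int_{\mp\infty}^te^{-i\la(\Theta_{pq}(t)-\Theta_{pq}(s))}(K_ry)_{pq}(s)\,ds,
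\end{equation}
starting at $-\infty$ if $p\le q$ and at $+\infty$ if $p>q$. The exponentials have modulus at most $1$ for $\im\la\ge0$. The Neumann series therefore gives a unique bounded solution, and $y=I+O(|\la|^{-r})$.

The matrix $M_r$ tends to $I$ at $-\infty$ and to a diagonal matrix at $+\infty$. So the boundary conditions on $m_+$ do not depend on $r$, and neither does $m_+$. This proves (a). For real $\la$, they say that $e^{i\la\Theta}m_+e^{-i\la\Theta}$ has a lower triangular limit with unit diagonal at $-\infty$, and an upper triangular limit at $+\infty$. Both limits are $I+O(1/\la)$, and the second is $S$ times the first. This proves (c).

Fix a smooth function $\iota$ with $\iota(x)=1/x$ for $|x|\ge1$, and let $\iota_b(\la)=\iota(\la/b)/b$. Then $\iota_b\in\A_0$ has norm $O(1/b)$. Replace $1/\la$ by $\iota_b$ in $M_1$ and $K_1$. The exponentials in (\ref{int}) have norm $1$ in $\A$, so the Neumann series for $y-I$ converges in $\A_0$, with sum of norm $O(1/b)$. Nothing has changed on $|\la|\ge b$. This proves (b).\ep

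\begin{lem}\label{reg}
(a) The matrices $J_\pm(\la,0)$, their inverses, and $S(\la)$ extend holomorphically to sectors $|\arg(\pm\la)|<\theta$, where they are $O(e^{C|\la|})$.

(b) Let $S$ be any matrix with such an extension for large $|\la|$ that satisfies (D) and $S_{pp}=1+O(1/\la)$. Then for large real $|\la|$,
\[
e^{d_{pq}|\la|}\rho_{pq}=O(1),\qquad
e^{d_{pq}\la}\rho_{pq}-\sum_\omega\rho^\omega_{pq}e^{i\omega\la}=O(\la^{-\nu})\quad(\la>0),
\]
with finite sums. The same bounds hold for the first two derivatives.
\end{lem}

\pf In the variable $x=\la t$, the coefficient matrix in (\ref{ad}) is $-i\Lambda(x/\la)+\la^{-1}K(x/\la)$. Keep $x$ real and let $\la$ vary in a small sector. By (H), $\int|\im E_p(x/\la)|\,dx\le C|\im\la|$ and $\int\|\la^{-1}K(x/\la)\|\,dx\le C$. The Volterra series and Gronwall's inequality give (a).

Suppose $f$ is holomorphic and $O(e^{C|\la|})$ in a sector, and $f=O(\la^{-\nu})$ on its axis. Apply the Phragm\'en--Lindel\"of theorem to $\la^\nu f e^{\pm iC'\la}$ on either side of the axis, with $C'$ large. It shows that $f=O(|\la|^{-\nu})$ in a half strip, so all derivatives of $f$ are $O(\la^{-\nu})$ on the axis. Hence the estimates assumed for $S$ may be differentiated.

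By Cramer's rule, $\rho_{pq}$ is a signed sum of products of entries of $S$, divided by a minor equal to $1+O(1/\la)$. Each product contains the entries along a path from $p$ to $q$, so it is $O(e^{-d_{pq}|\la|})$. It is exponentially smaller unless the path has length $d_{pq}$ and the other factors are diagonal. This gives (b).\ep

\section{Optimal Truncation}

For use in Section 7, we list the properties that we need. Let $t$ range over an interval, and let $S$ be as in Lemma \ref{reg}(b), with associated $\rho$ and $T_\pm$. We call matrices $m_\pm(\la,t)$ {\em admissible} if the following hold for large $|\la|$ with $\pm\im\la\ge0$.

\begin{itemize}
\item[(i)] They are continuous, $m_\pm=I+O(1/\la)$, and $m_+$ has the expansion $\hat m$ along the positive imaginary axis.
\item[(ii)] They are $C^1$ off the real axis and holomorphic where $0<|\im\la|<c|\la|$. For some $d^+>\max d_{pq}$, $m_\pm^{-1}\bar\partial m_\pm$ is a diagonal matrix plus $O(e^{-d^+|\la|})$.
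\item[(iii)] Lemma \ref{BC}(b) holds, and for real $\la$, $m_\pm e^{-i\la\Theta}=JT_\pm$ with $J$ a solution of (\ref{ad}).
\end{itemize}
Under (H) and (D), the solutions of Lemma \ref{BC} are admissible on $\R$, with $J=J_-$.

Fix $j$, and write $d_p=d_{jp}$, $n_p=n_{jp}$, with $n_j=0$. We write $p\prec q$ if $p\ne q$ and $d_p+d_{pq}=d_q$. This is a partial order, and the levels of a chain from $j$ are precisely the sequences $j\prec p_1\prec\dots\prec p_r$.

Let $\vartheta=\vartheta_0(|\la|/k)$, where $\vartheta_0\in C_0^\infty(\frac12,2)$ equals $1$ near $1$. Define
\begin{equation}\label{varrho}
\varrho_{pq}(\la)=\vartheta\ (\la/k)^{n_q-n_p}\ e^{d_{pq}k}\ e^{-i\la\Theta_{pq}(t)}\,\rho_{pq}(\la)\quad\mbox{if }p\prec q,
\end{equation}
and $\varrho_{pq}=0$ otherwise. The equation
\begin{equation}\label{Z}
Z\ =\ e_j+P_-(Z\varrho^>)+P_+(Z\varrho^<)
\end{equation}
determines a row vector $Z(\la)$ by finitely many steps along $\prec$, starting from $Z_j=1$.

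\begin{prop}\label{main}
For admissible $m_\pm$, at $\la=k$ we have $w=e_j+O(\eps)$, $(wJ)_je^{ik\Theta_j}=1+O(\eps)$, and
\[
(wJ)_l\,e^{ik\Theta_l}\ =\ e^{-d_lk}\big\{Z_l(k)+O(\eps L^C)\big\}\qquad(l\ne j).
\]
\end{prop}

\pf We perform the truncations one at a time, in order of increasing $d_l$. ``Negligible'' means $O(e^{-ck})$.

\medskip\noindent{\bf Step 1: The stages.}\quad
Let $0=D_0<D_1<\cdots$ be the distinct values of the $d_l$, and $0=N_0<N_1<\cdots$ the corresponding values of the $n_l$. Define $g(p)$ by $d_p=D_{g(p)}$. Put
\[
A_h=\{l:d_l\ge D_h\},\qquad\phi_h=(\la/k)^{N_h}e^{D_hk}.
\]
For $g<h$, let $\kappa_{gh}=\phi_h\phi_g^{-1}e^{-(D_h-D_g)|\la|}$. With $x=|\la|/k$, (\ref{n}) gives
\begin{equation}\label{kappa}
|\kappa_{gh}|\ =\ x^{O(1)}\exp\{-(D_h-D_g)\,k\,(x-1-\log x)\}.
\end{equation}
On $x\ge1/10$ this is bounded, and the first two derivatives of $\kappa_{gh}$ along $\R$ are $O(|\kappa_{gh}|)$. Its $L^1$ and $L^2$ norms on that part of $\R$ are $O(k^{1/2})$ and $O(k^{1/4})$. In all these norms, it is negligible outside any fixed neighborhood of $x=1$. In particular, $\varrho=O_\M(1)$ by Lemma \ref{reg}, and $Z=O_\M(L^C)$ by Lemma \ref{alg}.

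Let $w^h$ be the part of $w$ of degree at most $N_h$ in $1/\la$. Write $m$ for either of $m_\pm$, and put $F^h=w^hm$. Sets used as subscripts denote blocks. With $A=A_h$, define
\[
X^h=\phi_h\,F^h_A\,(m_{AA})^{-1},\qquad G^h=F^{h-1}_A\,(m_{AA})^{-1}.
\]
Then $X^0=e_j$. By (\ref{HP}), $w^h-w^{h-1}$ is supported in $A$, so
\begin{equation}\label{XG}
X^h\ =\ \phi_hG^h+\phi_h\,(w^h-w^{h-1})_A .
\end{equation}
The last term is a polynomial in $\la$. By (\ref{HP}) and (i), $X^h\to0$ as $\la\to i\infty$ when $h\ge1$.

In what follows, $|\la|\ge k/10$. The symbols $O(1)$ and $O(\eps)$ stand for blocks built from $m$. They have that size both uniformly and, on $\R$, in $\A$. From the definitions,
\begin{equation}\label{G}
G^h\ =\ \phi_{h-1}^{-1}\,X^{h-1}\,O(1).
\end{equation}
For $h\ge g(p)$ we claim that
\begin{equation}\label{F}
F^h_p\ =\ \phi_{g(p)}^{-1}\,X^{g(p)}_p+\sum_{g=g(p)}^{h}\phi_g^{-1}\,X^g\,O(\eps).
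\end{equation}
For $h=g(p)$, this is the definition of $X^h$. For larger $h$, we have $F^h_p-F^{h-1}_p=(w^h-w^{h-1})_A\,m_{Ap}$. Here $m_{Ap}=O(\eps)$ since $p\notin A$, so the claim follows from (\ref{XG}) and (\ref{G}).

\medskip\noindent{\bf Step 2: The induction hypothesis.}\quad
Put $Y_+=Z(I-\varrho^>)$ and $Y_-=Z(I-\varrho^<)$. By (\ref{Z}),
\begin{equation}\label{Y}
Y_\pm=e_j\pm P_\pm\big[Y_-(\tilde V-I)\big],\qquad\tilde V=(I-\varrho^<)^{-1}(I-\varrho^>).
\end{equation}
Choose $1/10=x_0<x_1<\dots<1/3$. We prove by induction on $h$ that on $|\la|\ge x_hk$, $X^h_\pm=O(L^C)$ both uniformly and, on $\R$, in $\M$, and that
\begin{equation}\label{ind}
X^h_{\pm,q}\ =\ Y_{\pm,q}+O_\M(\eps L^C)\qquad\mbox{if }d_q=D_h .
\end{equation}
This is trivial for $h=0$. Assume it for all stages below $h$.

\medskip\noindent{\bf Step 3: The jump of $G^h$.}\quad
On $\R$, $m_+=m_-V$ with $V=e^{-i\la\Theta}T_-^{-1}T_+e^{i\la\Theta}$. Let $A'$ be the complement of $A=A_h$, and put $\tilde F=F^{h-1}-G^hm_{A\,\cdot}$, where $m_{A\,\cdot}$ consists of the rows in $A$. The components of $\tilde F$ in $A$ vanish. Therefore
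\begin{align}
G^h_+-G^h_-&=\tilde F_{-,A'}\ V_{A'A}\ (m_{+,AA})^{-1},\label{jump}\\
\bar\partial G^h&=\tilde F_{A'}\ (m^{-1}\bar\partial m)_{A'A}\ (m_{AA})^{-1}.\label{dbar}
\end{align}
By (\ref{G}), $\tilde F_p$ has the form (\ref{F}) for $p\in A'$, with the sum ending at $h-1$.

Let $p\in A'$, $q\in A$, and $g(p)\le g<h$. The key inequality is
\[
d_{pq}\ \ge\ d_q-d_p\ \ge\ D_h-D_g .
\]
Expand $T_-^{-1}T_+$ as a finite sum over paths and use Lemma \ref{reg}. This gives $e^{d_{pq}|\la|}V_{pq}=O_\M(1)$. Hence
\[
\phi_h\phi_g^{-1}V_{pq}\ =\ \kappa_{gh}\ e^{-(d_{pq}-D_h+D_g)|\la|}\ O_\M(1).
\]
This is negligible unless $g=g(p)$, $p\prec q$, and $d_q=D_h$. In that case, the paths of length greater than $d_{pq}$ are negligible, and the others are increasing for $\prec$. So by (\ref{kappa}) and (\ref{varrho}), the expression equals $\tilde V_{pq}$ up to a negligible term.

Let $\eta$ be a smooth function of $|\la|/k$ that vanishes below $x_{h-1}$ and equals $1$ above $(x_{h-1}+x_h)/2$. Put $f=\eta\,\phi_h\,(G^h_+-G^h_-)$. We insert (\ref{F}) in (\ref{jump}) and use the induction hypothesis. We find that $f=O_\M(L^C)$, and
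\begin{equation}\label{f}
f_q\ =\ \big[Y_-(\tilde V-I)\big]_q+O_\M(\eps L^C)\qquad\mbox{if }d_q=D_h .
\end{equation}
All these terms have $L^1$ norm $O(k^{1/2}L^C)$.

\medskip\noindent{\bf Step 4: The Cauchy integral.}\quad
Let $Q=\eta\,\phi_hG^h+\phi_h(w^h-w^{h-1})_A$. It equals $X^h$ where $\eta=1$, and its jump across $\R$ is $f$. Off $\R$, $\bar\partial Q$ has two terms.

The term containing $\bar\partial\eta$ is supported in $|\la|\le k/3$. By (\ref{G}), it is $O(L^C\,3^{-(N_h-N_{h-1})}e^{(D_h-D_{h-1})k})$, which is negligible because $3>e$. The term containing $\bar\partial G^h$ is supported in $|\la|\ge k/10$. It is $O(L^Ce^{-c|\la|})$, by (\ref{dbar}), (ii), (\ref{F}), and (\ref{kappa}). We conclude that
\[
Q(\la)\ =\ \frac1{2\pi i}\int_\R\frac{f(\xi)\,d\xi}{\xi-\la}\ -\ \frac1\pi\iint\frac{\bar\partial Q(\xi)}{\xi-\la}\,d^2\xi .
\]
Indeed, the difference of the two sides is entire and polynomially bounded, and it tends to $0$ as $\la\to i\infty$.

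The area integral is uniformly negligible. The real set $|\la|\ge x_hk$ is at distance at least $ck$ from the support of $\bar\partial Q$. So the area integral is negligible there in $C^2$, and hence in $\M$. The line integral is bounded by the supremum of its boundary values $\pm P_\pm f$. Lemma \ref{alg}, (\ref{f}), and (\ref{Y}) now complete the induction.

\medskip\noindent{\bf Step 5: Conclusion.}\quad
At $\la=k$ we have $\phi_g^{-1}=e^{-D_gk}$. At the last stage, (\ref{F}) and (\ref{ind}) give
\[
(wm_-)_p=e^{-d_pk}\{Y_{-,p}(k)+O(\eps L^C)\},\qquad(wm_-)_j=1+O(\eps).
\]
In particular, $w=e_j+O(\eps)$. By (iii), $wJe^{ik\Theta}=(wm_-)\,e^{-ik\Theta}T_-^{-1}e^{ik\Theta}$. Expand $T_-^{-1}$ over paths once more. In the $l$th entry, only the paths increasing for $\prec$ contribute at order $e^{-d_lk}$. They give $Y_-(I-\varrho^<)^{-1}=Z$.\ep

\section{Analysis of the Model Integrals}

We now evaluate $Z$. For $p\ne q$, let
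\begin{equation}\label{gauss}
\varrho^G_{pq}(\la)\ =\ e^{-d_{pq}(\la-k)^2/(2k)}\ e^{-i\la\Theta_{pq}(t)}\sum_\omega\rho^\omega_{pq}\,e^{i\omega\la}.
\end{equation}
Let $Z^G$ solve (\ref{Z}) with $\varrho_{pq}$ replaced by $\varrho^G_{pq}$ for $p\prec q$.

\begin{lem}\label{model}
For $l\ne j$ and $\mu$ as in Theorem \ref{T1},
\[
Z_l(k)=Z^G_l(k)+O(\eps^\mu),\qquad Z_l^G(k)=e^{-ik\Theta_{jl}(t)}\,b_{jl}(\eps,t).
\]
\end{lem}

\pf The solution of (\ref{Z}) is a finite sum of iterated projections. We modify $\varrho$ in three steps.

First, on $\la>0$, replace $e^{d_{pq}\la}\rho_{pq}$ by $\sum\rho_{pq}^\omega e^{i\omega\la}$. By Lemma \ref{reg}, this changes $\varrho$ by $O_\M(\eps^\nu)$. By Lemma \ref{alg}, it changes $Z$ by $O_\M(\eps^\nu L^C)$. Call the resulting parts of $\varrho$ on the two half lines $\varrho_+$ and $\varrho_-$.

With $\la=k+x\sqrt k$, the envelope of $(\varrho_+)_{pq}$ is
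\[
\vartheta\,\exp\big\{(d_{pq}k+O(1))\log(1+x/\sqrt k)-d_{pq}\sqrt k\,x\big\}.
\]
Its difference from $e^{-d_{pq}x^2/2}$, and the $x$ derivative of that difference, are $O(k^{-1/2}(1+|x|)^4e^{-cx^2})$. Thus, for $p\prec q$,
\begin{equation}\label{gerr}
(\varrho_+)_{pq}\ =\ \varrho^G_{pq}+O_\A(\sqrt\eps),\qquad\varrho^G_{pq}=O_\A(1).
\end{equation}

Second, we drop $\varrho_-$. Since $P_\pm$ are contractions of $L^2$, induction along $\prec$ gives $\|Z_q\|_{L^2}=O(k^{1/4})$ for $q\ne j$. Hence each product $Z_p(\varrho_-)_{pq}$ has $L^1$ norm $O(k^{1/2})$, and it is supported in $\xi\le-k/2$. For such $\xi$ and $\la\ge0$, the Cauchy kernel is $1/(\la-\xi)=\iota_{k/2}(\la-\xi)$, which has norm $O(1/k)$ in $\A_0$. So the projections of these products are $O_\A(\sqrt\eps)$ on $\la\ge0$. Since $\varrho_+$ is supported there and bounded in $\A_0$, induction shows that dropping $\varrho_-$ changes $Z$ by $O_\A(\sqrt\eps)$ on $\la\ge0$.

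Third, by (\ref{gerr}), replacing $\varrho_+$ by $\varrho^G$ changes $Z$ by $O_\A(\sqrt\eps)$. This proves the first formula.

The Gaussian in (\ref{gauss}) is the expectation of $e^{i(\la-k)\sqrt\eps\,W(d_{pq})}$. Along a chain, we represent the successive Gaussians by the independent increments $W(d_{p_s})-W(d_{p_{s-1}})$. After $s$ factors, the total frequency is $\Omega_s-\Theta_{jp_s}(t)+\sqrt\eps\,W(d_{p_s})$. The $s$th projection in (\ref{Z}) requires it to be negative if $p_{s-1}>p_s$, and positive if $p_{s-1}<p_s$. These are the events in (\ref{P}). Setting $\la=k$ gives the second formula.\ep

\section{Proof of Theorem \ref{T1}}

Let $B_{jl}=\bra\chi_j,\Psi_l\ket=\overline{\mathcal N_j}\,e^{ik\Theta_j}(wJ_-)_l$. Since $w=e_j+O(\eps)$, $K_{jj}=0$, and $K\in L^1$, we have $\mathcal N_j=1+O(\eps)$. Part 1) now follows from Proposition \ref{main} and Lemma \ref{model}.

Next we estimate $B_{jj}$. We have $\chi_j=\sum_l\bar B_{jl}\Psi_l$, and the $\Phi_j$ component of (\ref{SE}) holds for $\chi_j$. Therefore
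\[
\bar B_{jj}'=-\sum_{l\ne j}\bar B_{jl}'\,v_l,\qquad v_l=(J_-)_{jl}/(J_-)_{jj}.
\]
By Lemma \ref{BC} and (\ref{ad}), $v_l=O(\eps)$ and $v_l'=K_{jl}e^{ik\Theta_{jl}}+O(\eps\|K\|)$. We integrate by parts, using $B(-\infty)=I$ and part 1), to obtain
\[
\bar B_{jj}(t)-1=\sum_{l\ne j}e^{-d_{jl}k}\Big\{\int_{-\infty}^t\bar b_{jl}\,K_{jl}\,e^{ik\Theta_{jl}}\,ds+O(\eps^\mu)\Big\}.
\]
For a fixed Brownian path, each event in (\ref{P}) is monotone in $t$. So $b_{jl}$ has bounded variation in $t$, uniformly in $\eps$. Another integration by parts shows that the integral is $O(\eps)$. Thus $B_{jj}=1+O(\eps^\mu e^{-d_j^*k})$.

To prove orthogonality, define the associative product
\[
(U\star U')_{jl}=\sum_{p\,:\ d_{jp}+d_{pl}=d_{jl}}U_{jp}U'_{pl}.
\]
Let $\mathcal Z$ be the matrix whose $j$th row is the vector $Z^G$ belonging to $j$. Put $U_+=I-(\varrho^G)^>$ and $U_-=I-(\varrho^G)^<$. As in (\ref{Y}), the off--diagonal entries of $\mathcal Z\star U_\pm$ lie in $P_\pm\A_0$.

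Since $S$ is unitary, $T_-^*T_+=(ST_-)^*(ST_+)$. The left side is lower triangular with unit diagonal, and the right side is upper triangular. Hence $T_+T_-^*=I$. Multiply the $(p,q)$ entry of this identity by $e^{d_{pq}\la}$ and let $\la\to\infty$. A finite exponential sum that tends to zero vanishes identically. The Gaussians and phases in (\ref{gauss}) factor out of $\star$. It follows that $U_+\star U_-^*=I$.

Therefore $\mathcal Z\star\mathcal Z^*=(\mathcal Z\star U_+)\star(\mathcal Z\star U_-)^*$ has its off--diagonal entries in $P_+\A_0$. This matrix is Hermitian, so they also lie in $P_-\A_0$, and they vanish. With part 1) and Lemma \ref{model}, this gives
\[
(BB^*)_{jl}=O(\eps^\mu e^{-d_{jl}k})\quad(j\ne l),\qquad(BB^*)_{ll}=1+O(\eps^\mu e^{-d_l^*k}).
\]
By the triangle inequality, $(BB^*)^{-1}$ obeys the same estimates. Now $BB^*$ is the Gram matrix of the $\chi_j$, and the coordinates of the $\Psi_l$ in this basis form the matrix $(BB^*)^{-1}B$. Part 2) follows.\ep

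The next result supplies the family mentioned in Remark 1. For (\ref{HJ}), $K_{12}=\pm\delta/(2(t^2+\delta^2))$.

\begin{prop}\label{poles}
Suppose the eigenvalues are constant, and $K$ is rational, has no real poles, and is $O(z^{-2})$ at infinity. Suppose the poles nearest to $\R$ are simple and lie at distance $\delta$. Then (H) and (D) hold, with $d_{jl}=\delta|E_j-E_l|$ and any $\nu<1$.
\end{prop}

\pf Hypothesis (H) follows from $H=\Phi\Lambda\Phi^{-1}$ and $\Phi'=-\Phi K$. Let $z_a=t_a+i\delta$, $t_1<t_2<\cdots$, be the nearest poles in the upper half plane, with residues $K^a$. For $\la>0$, let $y=\delta-b/\la$ with $b$ large and fixed. By Cauchy's theorem, $S=e^{-\la y\Lambda}\tilde Se^{\la y\Lambda}$, where $\tilde S$ is the scattering matrix for the coupling $K(t+iy)$.

Let $Q$ be off--diagonal with $i[\Lambda,Q]=K$. On the line $\im z=y$ we have $\|Q/\la\|\le1/2$. The substitution $u=(I+Q/\la)\tilde u$ preserves $\tilde S$ and replaces the coupling by
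\[
\tilde K=\la^{-1}(I+Q/\la)^{-1}(KQ-Q').
\]
This is bounded in $L^1$. Outside fixed neighborhoods of the $t_a$, its $L^1$ norm is $O(1/\la)$. Near $t_a$, it differs by $O(\la^{-1}|z-z_a|^{-1})$ from the same expression formed with $K^a/(z-z_a)$. The latter also has $L^1$ norm $O(1/\la)$ away from $t_a$. Gronwall's inequality gives
\[
\tilde S=\cdots\big(e^{i\la t_2\Lambda}S^2e^{-i\la t_2\Lambda}\big)\big(e^{i\la t_1\Lambda}S^1e^{-i\la t_1\Lambda}\big)+O(\la^{-1}\log\la).
\]
Here $S^a$ is the scattering matrix of $du/dx=(-i\Lambda+K^a/(x-ib))u$, which does not depend on $\la$. This proves (D) for $j>l$. The same argument applies to $S^{-1}=S^*$, which covers $j<l$. For $\la<0$, use the lower half plane.\ep

\section{Proof of Theorem \ref{T2}}

In this section, constants in exponents are independent of $\delta$. Other constants may depend on $\delta$.

Near $t_a$, $(E_{q+1}-E_q)^2$ is holomorphic, and it has a double zero when $\delta=0$. For small $\delta>0$ it equals $(z-z_a)(z-\bar z_a)$ times a function close to a positive constant. Integrating its square root from $\re z_a$ to $z_a$ gives the stated properties of $\gamma_a$. Hypothesis (H) holds for each small $\delta>0$.

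\medskip\noindent{\bf Step 1: Connection matrices.}\quad
Consider a segment in the complex $t$--plane on which the eigenvalues are simple and no form $\im[\la(E_p-E_{p'})\,dz]$ changes sign. Solve (\ref{int}) with $r=1$ on this segment, starting each integral at the end from which the exponential is bounded. We obtain a fundamental solution of (\ref{SE}), holomorphic in $\la$, of the form
\begin{equation}\label{wkb}
\Phi(z)\,(I+O(1/\la))\,e^{-i\la\Theta(z)}.
\end{equation}
This applies to a short vertical segment centered at a real point $s\notin\{t_a\}$, for $|\arg(\pm\la)|\le\theta$. The height and $\theta$ can be taken independent of $\delta$. At $s=t_a\pm r$, with $r$ small, the segment may reach $|\im z|=4r$. Call the solution $\Psi^s$, and put $\Psi^{\pm\infty}=\Phi J_\pm$.

Let $C(s',s)=(\Psi^{s'})^{-1}\Psi^s$. For real $\la$, Lemma \ref{BC} gives $C(s',s)=I+O(1/\la)$. We can also compute this matrix along the horizontal line $\im z=y$. There, $\|H-H^*\|\le C|y|(1+|\re z|)^{-2-\beta}$ and $\im\Theta_p(s+iy)=yE_p(s)+O(y^2)$. By Gronwall's inequality,
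\begin{equation}\label{gron}
C(s',s)_{jl}=O\Big(\exp\Big\{-\la y\big(E_j(s')-E_l(s)\big)+C|\la y|\Big(|y|+\int_s^{s'}\frac{dx}{(1+|x|)^{2+\beta}}\Big)\Big\}\Big).
\end{equation}

Fix $r$ small. Divide the complement of the intervals $[t_a-r,t_a+r]$ into finitely many pieces on which the last integral is small enough. Apply (\ref{gron}) with small $y$ of the appropriate sign. For each piece, all off--diagonal entries of the connection matrix are $O(e^{-c|\la|})$. The same holds for $C^a=C(t_a+r,t_a-r)$, except for the entries $(q+1,q)$ and $(q,q+1)$.

\medskip\noindent{\bf Step 2: The crossing.}\quad
We show that for $\la=1/\eps>0$,
\begin{equation}\label{dyk}
C^a_{q+1,q}=\sigma_a\,(1+O(\eps)),\qquad C^a_{q,q+1}=-\bar\sigma_a\,(1+O(\eps)).
\end{equation}
We use the familiar device of passing above the crossing point \cite{JKP,J97}. Add a constant to $H$ so that the two levels meet at energy $0$ when $\delta=0$. Let $\Delta$ be the distance from $0$ to the other levels at that time.

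Consider the segment $z=t_a+ir+x(1+i/4)$, $|x|\le r$. Its ends $z^\pm$ lie on the vertical segments at $t_a\pm r$. Along it, $\im[(z-t_a)(1+i/4)]\ge r/2$. So for small $r$, and then small $\delta$, the sign conditions for (\ref{wkb}) hold for the crossing pair. They hold for the other pairs because the segment is slanted.

Continuation along the segment exchanges the levels $q$ and $q+1$. It carries $\Phi(z^-)$ to $\Phi(z^+)\Pi$, where $\Pi$ is that transposition times an invertible diagonal matrix. Let $D=\exp(-i\la\int_{z^-}^{z^+}\Lambda)$, with the eigenvalues continued from $z^-$. Then $|D_{qq}|\ge|D_{q+1,q+1}|$ and $|D_{qq}|\ge e^{-C\la r^2}$.

Put $\tilde C=e^{-i\la\Theta(z^+)}C^ae^{i\la\Theta(z^-)}$, with $\Theta$ continued vertically. Comparing the two expressions for the propagator from $z^-$ to $z^+$, we get
\[
\tilde C\,(I+O(\eps))\ =\ (I+O(\eps))\,\Pi D .
\]
By (\ref{gron}) with $y=\pm4r$, the entries of $\tilde C$ in rows $q,q+1$ and in the other columns are $O(e^{-2\la r\Delta})$. This is exponentially smaller than $|D_{qq}|$. Taking the $2\times2$ block of the last identity therefore gives $\tilde C_{q+1,q}=\Pi_{q+1,q}D_{qq}(1+O(\eps))$. Deform the path in $D_{qq}$ so that it passes through $z_a$. The exponents then combine to $i\la\Theta_{q+1,q}(z_a)$. This is the first formula in (\ref{dyk}), with $G_a=\Pi_{q+1,q}\ne0$.

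The matrix $\mathcal G_s=\Psi^s(\bar z)^*\Psi^s(z)$ does not depend on $z$. By (\ref{wkb}) at the center and ends of the vertical segment, its diagonal entries are $1+O(\eps)$ and the others are $O(e^{-c\la})$. The $(q,q+1)$ entry of $(C^a)^*\mathcal G_{t_a+r}C^a=\mathcal G_{t_a-r}$ gives the second formula, since $\gamma_a<c$ for small $\delta$. Applying all this to $-H$ shows that both entries are $O(e^{-\gamma_a|\la|})$ for $\la<0$.

\medskip\noindent{\bf Step 3: Admissible matrices on $I_a$.}\quad
Let $s^-=t_{a-1}+r$ and $s^+=t_{a+1}-r$, with $s^-=-\infty$ if $a=1$ and $s^+=+\infty$ if $a=M$. Suppose $Nc_0<c$ and $\gamma_a<c_0$. By Steps 1 and 2, the matrix $C(s^+,s^-)$ satisfies (D) with $\nu=1$, for the metric in the theorem. Its only nonzero leading terms are those in (\ref{dyk}). It has the extension required in Lemma \ref{reg}(b), by (\ref{wkb}) and Lemma \ref{reg}(a). We now construct admissible matrices for it, with $J=\Phi^{-1}\Psi^{s^-}$.

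Consider the sector $0\le\arg\la\le\theta$. The other three sectors adjacent to $\R$ are treated in the same way, with the triangular shapes reversed when $\im\la\le0$. Let $m_+$ be as in Lemma \ref{BC}. For finite $s^\pm$, put
\[
Q^\pm=\big[e^{-i\la\Theta}(\Psi^{s^\pm})^{-1}\Phi\,m_+\big](s^\pm)\ =\ I+O(1/\la).
\]
We seek $\Gamma(t)=e^{-i\la\Theta(t)}\Gamma_0(\la)e^{i\la\Theta(t)}$ such that $Q^-\Gamma(s^-)$ is lower triangular with unit diagonal, and $Q^+\Gamma(s^+)$ is upper triangular. At an infinite end, the condition is imposed on $\Gamma_0$ itself.

Take as unknowns the entries $p\le p'$ of $\Gamma(s^-)$ and the entries $p>p'$ of $\Gamma(s^+)$. Each entry of $\Gamma(t)$, $s^-\le t\le s^+$, is the corresponding unknown times an exponential of modulus at most $1$. So the linear system is an $O(1/\la)$ perturbation of the identity. Its solution is holomorphic in $\la$, and $\Gamma=I+O(1/\la)$.

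On the real set $|\la|\ge b$, we have $Q^\pm=I+O_\A(1/b)$. This follows from Lemma \ref{BC}(b) and Cauchy estimates for the remainder in (\ref{wkb}). Solving the system in $\A$ gives the same bound for $\Gamma$. By construction, $m_+\Gamma$ satisfies (iii).

For $t\in I_a$, the quantities $|\Theta_{pp'}(t)-\Theta_{pp'}(s^\pm)|$, $p\ne p'$, are bounded below independently of $\delta$. So the off--diagonal entries of $\Gamma$ are $O(e^{-c'|\la|})$ for $\theta/3\le\arg\la\le2\theta/3$. Let $\zeta$ be a smooth function of $\arg\la$ that falls from $1$ to $0$ on that interval. The matrices $m_+(I+\zeta(\Gamma-I))$, joined with those from the other sectors, satisfy (i) and (iii). They satisfy (ii) with $d^+=c'$ if $Nc_0<c'$. This fixes $c_0$, independently of $\delta$.

\medskip\noindent{\bf Step 4: Conclusion.}\quad
Apply Proposition \ref{main} and Lemma \ref{model} on each $I_a$, with $\mu=1/2$. They give $\mathcal N_j=1+O(\eps)$, and they describe the matrix $B^a_{jl}=\bra\chi_j,\Psi^{s^-}_l\ket$. Its diagonal entries are $1+O(\eps)$. Moreover,
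\[
B^a_{q+1,q}=\sigma_a\{\E_a(t)+O(\sqrt\eps)\},\qquad B^a_{q,q+1}=-\bar\sigma_a\{\E_a(t)+O(\sqrt\eps)\},
\]
and all other entries are $O(e^{-c_0/\eps})$.

Finally, the matrix $\bra\chi_j,\Psi_l\ket$ equals $B^a\,C(s^-,-\infty)$. The second factor is the ordered product of the connection matrices of Step 1 that lie to the left of $s^-$. Each of these equals $I$ or $R_{a'}(1)$, $a'<a$, up to a relative error $O(\eps)$ in each entry and an absolute error $O(e^{-c/\eps})$. Multiplying out proves the theorem.\ep

\end{document}
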